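\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\FP}{\operatorname{FPdim}}

\title{Quantum symmetries of quantum polynomial rings:\\
Drinfeld doubles and Hopf algebras of prime power dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Drinfeld double of a finite group $G$ acts inner faithfully on a quantum polynomial ring if and only if $G$ is nilpotent. This settles, for quantum polynomial rings, a problem of Kirkman, Moore and Oke. More generally, we determine all factorizable, weakly group-theoretical semisimple Hopf algebras which admit such an action. The actions come from an embedding theorem: every semisimple Hopf algebra of prime power dimension is a Hopf subalgebra of a Drinfeld twist of a group algebra.
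\end{abstract}

\section{Introduction}

This article is concerned with finite quantum symmetries of noncommutative affine spaces. The spaces are described by the regular algebras of Artin and Schelter (\cite{AS}), which generalize polynomial rings, and the symmetries by semisimple Hopf algebras, which generalize finite groups.

Every finite group acts faithfully and linearly on a polynomial ring. A genuine finite quantum group cannot do so. Indeed, Etingof and Walton proved in \cite{EW} that a semisimple Hopf algebra acting inner faithfully on a commutative domain is a group algebra (see \cite{Go} for the corresponding rigidity of connected manifolds). Thus the space has to be made noncommutative too. The closest substitutes for polynomial rings are the quantum polynomial rings, that is, the noetherian Artin--Schelter regular domains of dimension $n$ with Hilbert series $(1-t)^{-n}$. Many Hopf actions on them have been found (see, for example, \cite{CKWZ}, \cite{FKMW} and references therein).

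However, most of this work deals with algebras of small dimension or with particular families of Hopf algebras. It does not tell us whether a given Hopf algebra acts on \emph{some} regular algebra. Kirkman, Moore and Oke took up this question in \cite{KMO} for the Drinfeld double $D(G)$ of a finite group. They constructed actions for the quaternion groups of orders $8$ and $16$, and ruled out quadratic algebras with the least possible number of generators for $S_3$. They also reported unsuccessful attempts for the dihedral group of order $8$ and the dicyclic group of order $12$. They then asked for which dicyclic groups, and for which finite groups $G$ in general, $D(G)$ acts inner faithfully on a regular algebra (\cite{KMO}, Questions 6.2 and 6.4). We obtain the following results:

\medskip
(1) Every semisimple Hopf algebra of prime power dimension embeds in a Drinfeld twist of a group algebra, and acts faithfully on a quantum polynomial ring (Theorem \ref{existence}).

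(2) $D(G)$ acts inner faithfully on a quantum polynomial ring if and only if $G$ is nilpotent (Corollary \ref{double}).

(3) More generally, a factorizable, weakly group-theoretical semisimple Hopf algebra has such an action if and only if its representation category is nilpotent (Theorem \ref{main}).
\medskip

The class in (3) contains the double of every semisimple Hopf algebra known to us. The `only if' parts of (2) and (3) are proved for all regular algebras whose Hilbert series have poles only at roots of unity of prime power order. The questions of \cite{KMO} allow arbitrary regular algebras, and for non-nilpotent $G$ we do not exclude actions on those outside this class (see Remark \ref{scope}).

The article is arranged as follows. Section 2 collects the known results which we need. Section 3 is about finite $p$-groups. Simply transitive affine actions, or equivalently bijective $1$-cocycles, are known to produce solutions of the Yang--Baxter equation, regular algebras and twists of group algebras, by the work of Etingof, Schedler and Soloviev (\cite{ESS}), Gateva-Ivanova and Van den Bergh (\cite{GV}), and Etingof and Gelaki (\cite{EG2}). Every $p$-group is a subgroup of a group having such an action (\cite{CJR}), but it need not have one itself (\cite{Ba}). For our purpose the $p$-group has to be a \emph{quotient} of such a group, compatibly with a given $p$-group of automorphisms, and we prove that this can always be achieved. In Section 4 we deduce (1), using the theorem of Drinfeld, Gelaki, Nikshych and Ostrik that Hopf algebras as in (1) are group-theoretical. Section 5 contains an obstruction, valid for all finite dimensional Hopf algebras, which comes from reducing Hilbert series modulo two different primes. In Section 6 it is combined with a theorem of Bessenrodt and Zhang on principal blocks to prove (2) and (3). The last section is devoted to examples.

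\section{Preliminaries}

Algebras and tensor categories are over $\C$, and $p,q$ denote primes. We count $1$ as a prime power. The ring of all algebraic integers is denoted by $\mathcal O$.

\subsection{Hopf actions and regular algebras}

Let $H$ be a finite dimensional Hopf algebra. We write $\Rep H$ for the category of its finite dimensional modules and $K_0(H)$ for the Grothendieck ring of this category. An action of $H$ on a connected graded algebra $A=\bigoplus_{m\geq0}A_m$ means an $H$-module algebra structure for which each $A_m$ is a submodule. It is {\bf inner faithful} if no nonzero Hopf ideal annihilates $A$. In that case $\bigoplus_{n\geq0}A^{\otimes n}$ is a faithful $H$-module (\cite{PQ}), so every simple $H$-module is a composition factor of a tensor power of $A$.

\begin{dfn}
A connected graded algebra $A$ is (Artin--Schelter) {\bf regular} if it has finite global dimension $n$ and finite Gelfand--Kirillov dimension, and $\operatorname{Ext}^i_A(\C,A)$ is zero for $i\neq n$ and one dimensional for $i=n$. It is a {\bf quantum polynomial ring} if, moreover, it is a noetherian domain with Hilbert series $\sum_m(\dim A_m)t^m=(1-t)^{-n}$.
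\end{dfn}

By Proposition 3.1 of \cite{StZ}, the trivial module of a regular algebra has a finite resolution by finitely generated free modules. Thus $\bigoplus_i\operatorname{Tor}^A_i(\C,\C)$ is finite dimensional, $A$ is finitely generated, and $\dim A_m$ is bounded by a polynomial in $m$.

\begin{prop}[\cite{SZ}, see also \cite{Le}]\label{PI}
A connected graded noetherian algebra of finite global dimension which satisfies a polynomial identity is a regular domain.
\end{prop}

\subsection{Fusion categories}

We refer to \cite{EGNO} for the general theory. The dimension of an object or of a fusion category is its Frobenius--Perron dimension, and a category is integral if all its objects have integer dimension. A tensor functor between fusion categories is {\bf dominant} if every object of the target is a direct summand of the image of some object. Our tensor functors are not required to respect braidings.

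Let $E$ be a finite group and $\omega$ a $3$-cocycle on $E$ with values in $\C^\times$. Let $K$ be a subgroup and $\psi$ a trivialization of $\omega|_K$. The twisted group algebra $\C^\psi K$ is a separable algebra in the category $\Vect_E^\omega$ of $E$-graded vector spaces with associator $\omega$. Its bimodules form a fusion category $\cC(E,\omega,K,\psi)$ of dimension $|E|$ (\cite{Os}). Such categories are called {\bf group-theoretical}. If $\omega$ and $\psi$ are trivial we write $\cC(E,K)$. This is the category of $E$-equivariant vector bundles on the finite set $E/K\times E/K$, with the product
$$(\mathcal E\otimes\mathcal E')_{x,z}=\bigoplus_y\mathcal E_{x,y}\otimes\mathcal E'_{y,z}.$$

A fusion category is {\bf nilpotent} (\cite{GN}) if it can be reached from $\Vect$ by a finite chain of fusion subcategories, each of which is the neutral component of a group grading of the next. Fusion subcategories of nilpotent categories are nilpotent, and $\Rep G$ is nilpotent if and only if $G$ is. A fusion category which is Morita equivalent to a nilpotent one is {\bf weakly group-theoretical}. We use the same term for a semisimple Hopf algebra $H$ if $\Rep H$ has this property. It is inherited by the Drinfeld double $D(H)$ (\cite{ENO}, Proposition 4.1).

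\begin{prop}[\cite{DGNO1}, Theorems 1.1, 1.5 and Corollary 6.8]\label{sylow}
(i) An integral fusion category of prime power dimension is group-theoretical.

(ii) A nilpotent braided fusion category is a Deligne product of fusion categories of prime power dimension.
\end{prop}

A semisimple quasitriangular Hopf algebra $H$ is {\bf factorizable} if the braiding of $\Rep H$ is non-degenerate. Drinfeld doubles have this property. In the next statement, (i) is taken from Section 4.4 of \cite{DGNO2} and (ii) is a theorem of Natale (\cite{Na2}).

\begin{prop}\label{core}
Let $\cD$ be a non-degenerate integral braided fusion category and $\Rep G$ a maximal Tannakian subcategory.

(i) $\cD$ is the equivariantization $\cB^G$ of an integral braided $G$-crossed fusion category $\cB=\bigoplus_{g\in G}\cB_g$ with all $\cB_g\neq0$. In particular, $h(\cB_g)=\cB_{hgh^{-1}}$, we have $Y\otimes Y'\cong g(Y')\otimes Y$ for $Y$ in $\cB_g$ and $Y'$ in $\cB$, and the forgetful tensor functor $\cD\to\cB$ is dominant.

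(ii) If $\cD$ is weakly group-theoretical, every simple object of the neutral component $\cB_e$ is invertible.
\end{prop}

\subsection{Principal blocks}

An irreducible character $\chi$ of a finite group $G$ defines a ring homomorphism $\omega_\chi$ from the centre of $\Z G$ to $\mathcal O$, by $\omega_\chi(\sum n_gg)=\sum n_g\chi(g)/\chi(1)$. We say that $\chi$ lies in the {\bf principal $p$-block} if $\omega_\chi\equiv\omega_1$ modulo a maximal ideal of $\mathcal O$ containing $p$. The following result depends on the classification of finite simple groups.

\begin{prop}[\cite{BZ}, Theorem 4.1]\label{blocks}
A finite group is nilpotent if and only if, for any two distinct primes $p$ and $q$ dividing its order, the trivial character is the only irreducible character lying in both the principal $p$-block and the principal $q$-block.
\end{prop}

\section{Affine actions of $p$-groups}

Throughout this section, $K$ is a finite $p$-group and $r$ is a positive integer.

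\subsection{A tower of affine spaces}

We define finite $p$-groups $\Gamma_n=F_n\rtimes K$ acting by affine maps on $\Fp$-vector spaces $V_n$, in such a way that $K$ acts linearly and $F_n$ acts simply transitively. Each stage is obtained from the previous one by lifting a bijective cocycle along an extension of modules (compare \cite{BG}).

Let $V_0=0$ and $\Gamma_0=K$. Having defined $V_n$ and $\Gamma_n$, put
$$Y_{n+1}=\Gamma_n\times\{1,\dots,r\}.$$
Let $V_{n+1}$ be the $\Fp$-vector space with basis $Y_{n+1}$, and $\lambda$ the permutation representation of $\Gamma_n$ on it given by left translation. Let $\pi_n:V_{n+1}\to V_n$ be zero if $n=0$, and the linear surjection induced by the projection $\Gamma_n\to\Gamma_{n-1}$ otherwise. We set
$$\Gamma_{n+1}=\{(v,\gamma)\in V_{n+1}\rtimes\Gamma_n:\ \pi_n(v)=\gamma\cdot0\},\qquad (v,\gamma)\cdot x=v+\lambda_\gamma x.$$
The map $\pi_n$ intertwines $\lambda_\gamma$ with the linear part of the action of $\gamma$ on $V_n$. So the defining condition says that $\pi_n((v,\gamma)\cdot x)=\gamma\cdot\pi_n(x)$ for all $x$. Hence $\Gamma_{n+1}$ is a group. It projects onto $\Gamma_n$ and contains $K$ as the set of pairs $(0,\kappa)$. If $F_{n+1}$ is the inverse image of $F_n$, then $\Gamma_{n+1}=F_{n+1}\rtimes K$. For each $v$ there is exactly one $\gamma$ in $F_n$ with $\gamma\cdot0=\pi_n(v)$, so $F_{n+1}$ is simply transitive. We note that $F_1$ is the additive group of $V_1$.

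From now on, we identify $F_n$ with $V_n$ by $g\mapsto g\cdot0$. Then $F_n$ acts by left multiplication and $K$ acts by conjugation. The group homomorphism $F_j\to F_n$, $j\geq n$, becomes a linear map $V_j\to V_n$.

\medskip
\noindent{\bf Notations.} Let $n\geq1$. Every function $V_n\to\Fp$ is a unique linear combination of the monomials
$$x^\mu=\prod_{y\in Y_n}x_y^{\mu(y)},\qquad \mu:Y_n\to\{0,\dots,p-1\}.$$
The degree of $x^\mu$ is $|\mu|=\sum_y\mu(y)$. The degree of a function does not increase on composing with an affine map. The group $\Gamma_n$ permutes $Y_n$, and hence the exponents $\mu$, through its quotient $\Gamma_{n-1}$. The subgroup $K$ acts freely on $Y_n$. Writing $(\gamma f)(x)=f(\gamma^{-1}\cdot x)$, we have
\begin{equation}\label{top}
\gamma x^\mu=x^{\gamma\mu}+\text{terms of lower degree},
\end{equation}
and there are no lower terms if $\gamma$ is in $K$. Finally, $\Sigma_n\subseteq V_n$ denotes the set consisting of $0$ and of all vectors fixed by some nontrivial element of $K$.

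\subsection{Some preparatory results}

\begin{lem}\label{selection}
Let $n,k\geq1$ and $j=n+k+1$. Let $\mathcal M$ be the set of exponents $\mu$ on $Y_j$ with $|\mu|=k$. Then there is a $\Gamma_j$-equivariant map $\sigma:\mathcal M\to V_n$.
\end{lem}

\begin{proof}
We can define $\sigma$ one orbit at a time, once we know that the stabilizer in $\Gamma_j$ of each $\mu$ in $\mathcal M$ fixes a point of $V_n$. Let $Q_i$ be the image of this stabilizer in $\Gamma_i$. The group $Q_{j-1}$ acts freely on $Y_j$ and preserves the support of $\mu$, which is nonempty and has at most $k$ elements. Thus
$$k\geq|Q_{j-1}|\geq|Q_{j-2}|\geq\dots\geq|Q_n|\geq1.$$
As $k+1$ groups appear here, the map $Q_i\to Q_{i-1}$ is bijective for some $i$ with $n<i\leq j-1$. Then $Q_i$ acts freely on $Y_i$, so $V_i$ is a free $\Fp Q_i$-module and $H^1(Q_i,V_i)=0$. The cocycle $\gamma\mapsto\gamma\cdot0$ is therefore a coboundary on $Q_i$, which means that the affine action of $Q_i$ on $V_i$ has a fixed point. Its image in $V_n$ is the required point.
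\end{proof}

\begin{lem}\label{fixed}
Let $n\geq1$ and let $f=\sum_\mu c_\mu x^\mu$ be a function on $V_n$.

(i) Suppose that $\kappa\in K$ has order $p$, that $\kappa f=f$, and that $f$ vanishes on the vectors fixed by $\kappa$. Then $c_\mu=0$ whenever $\kappa\mu=\mu$.

(ii) Suppose that $f$ is $K$-invariant, that $f(0)=0$, and that $c_\mu=0$ whenever $\mu$ is fixed by a nontrivial element of $K$. Then $f$ vanishes on $\Sigma_n$.
\end{lem}

\begin{proof}
Let $\kappa$ have order $p$ and $\kappa f=f$. Each orbit $O$ of $\kappa$ in $Y_n$ has $p$ elements. The fixed subspace of $\kappa$ has coordinates $u_O$, with $x_y=u_O$ for $y$ in $O$. The monomials not fixed by $\kappa$ fall into sets of $p$ having the same coefficient and the same restriction to this subspace, so they contribute nothing there. If $\kappa\mu=\mu$, then $\mu$ has a constant value $\mu(O)$ on each $O$. Since $u^p=u$ in $\Fp$, the restriction of $f$ is
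$$\sum_{\kappa\mu=\mu}c_\mu\prod_Ou_O^{p\mu(O)}=\sum_{\kappa\mu=\mu}c_\mu\prod_Ou_O^{\mu(O)}.$$
The monomials on the right are linearly independent functions, which gives (i). Every nonzero vector of $\Sigma_n$ is fixed by an element of order $p$, so the same formula gives (ii).
\end{proof}

\subsection{Lifting of homomorphisms}

\begin{dfn}
Let $K$ act by automorphisms on a group $P$. A map $s:F_n\to P$ is called {\bf admissible} if it is $K$-equivariant and takes the value $1$ on $\Sigma_n$.
\end{dfn}

The composite of an admissible map with a projection $F_j\to F_n$ is again admissible, and we denote it by the same symbol.

\begin{lem}\label{lifting}
Let $K$ act on a finite $p$-group $P$, and let $z$ be a central element of order $p$ fixed by $K$. Let $n\geq1$. Every admissible homomorphism $F_n\to P/\langle z\rangle$ lifts, for some $m\geq n$, to an admissible homomorphism $F_m\to P$.
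\end{lem}

\begin{proof}
Since $K$ acts freely outside $\Sigma_n$, the given homomorphism lifts to an admissible map $s:F_n\to P$. Define functions $\delta_g:V_n\to\Fp$, for $g$ in $F_n$, by
$$s(x)=z^{\delta_g(x)}s(g)s(g^{-1}x).$$
Applying this formula twice, and using the equivariance of $s$, we get
\begin{equation}\label{cocycle}
\delta_{gh}=\delta_g+g\delta_h-\delta_g(gh),\qquad \delta_{\kappa\cdot g}=\kappa\delta_g\quad(\kappa\in K).
\end{equation}
As $s(1)=1$, we have $\delta_g(g)=0$. So if all the $\delta_g$ are constant, they vanish and $s$ is a homomorphism. Otherwise let $k\geq1$ be their largest degree. By induction on $k$, it is enough to find an admissible lift on some $F_j$ for which all these functions have degree less than $k$.

Take $j$, $\mathcal M$ and $\sigma$ as in Lemma \ref{selection}, and regard $s$ as a map on $F_j$. For $g$ in $F_j$, the function $\delta_g$ on $V_j$ is pulled back from $V_n$. It has degree at most $k$ and depends only on the image of $g$ in $F_n$. For $\mu$ in $\mathcal M$, let $a(g,\mu)$ be the coefficient of $x^\mu$ in it. This makes sense for $g$ in $F_n$ as well. From (\ref{top}) and (\ref{cocycle}),
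$$a(gh,\mu)=a(g,\mu)+a(h,g^{-1}\mu),\qquad a(\kappa\cdot g,\kappa\mu)=a(g,\mu)$$
for $g,h$ in $F_j$ and $\kappa$ in $K$. Put $b(\mu)=a(\sigma(\mu),\mu)$. By the equivariance of $\sigma$, we have $\sigma(\mu)=g\cdot\sigma(g^{-1}\mu)$ and $\sigma(\kappa\mu)=\kappa\cdot\sigma(\mu)$. Hence
\begin{equation}\label{coboundary}
a(g,\mu)=b(\mu)-b(g^{-1}\mu),\qquad b(\kappa\mu)=b(\mu).
\end{equation}

We claim that $b(\mu)=0$ if $\mu$ is fixed by some $\kappa\neq1$ in $K$. We may assume that $\kappa$ has order $p$. It fixes the element $g=\sigma(\mu)$ of $F_n$, so $\kappa\delta_g=\delta_g$. If $x\in F_n$ is fixed by $\kappa$, then $g$, $x$ and $g^{-1}x$ all lie in $\Sigma_n$, so $\delta_g(x)=0$. The pullback of $\delta_g$ to $V_j$ has the same two properties, and the claim follows from Lemma \ref{fixed}(i).

Therefore the function $f=\sum_{\mu\in\mathcal M}b(\mu)x^\mu$ is $K$-invariant and, by Lemma \ref{fixed}(ii), vanishes on $\Sigma_j$. So $s'(x)=z^{-f(x)}s(x)$ is an admissible lift on $F_j$. The functions associated with it are
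$$\delta'_g=\delta_g-f+gf+f(g).$$
They have degree at most $k$. For $\mu$ in $\mathcal M$, the coefficient of $x^\mu$ in $\delta'_g$ is $a(g,\mu)-b(\mu)+b(g^{-1}\mu)$, which is zero by (\ref{coboundary}). This completes the induction.
\end{proof}

\begin{thm}\label{affine}
Let a finite $p$-group $K$ act by automorphisms on a finite $p$-group $P$. Then there exist a finite $p$-group $F\rtimes K$, a $K$-equivariant surjective homomorphism $F\to P$, and an affine action of $F\rtimes K$ on an $\Fp$-vector space $V$ such that $K$ fixes $0$ and $F$ is simply transitive.
\end{thm}

\begin{proof}
We may assume that $P\neq1$. Let $P_1$ be generated by the Frattini subgroup of $P$ and by $[P,K]$. The augmentation ideal of $\Fp K$ is nilpotent. It follows that a $K$-stable subgroup of $P$ which maps onto $P/P_1$ also maps onto the Frattini quotient, and so equals $P$. In particular, $P/P_1\cong\Fp^r$ with $r\geq1$. We form the tower with this $r$.

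Consider the linear surjection $F_1=V_1\to\Fp^r$ sending $(\kappa,i)\in Y_1$ to the $i$-th basis vector. It is $K$-invariant, and it vanishes on $\Sigma_1$ by Lemma \ref{fixed}(ii). So it is an admissible homomorphism onto $P/P_1$. As $P\rtimes K$ is a $p$-group, there is a chain $P_1\supset P_2\supset\dots\supset P_l=1$ of its normal subgroups such that $P_i/P_{i+1}$ has order $p$ and is central in $(P\rtimes K)/P_{i+1}$. Repeated use of Lemma \ref{lifting} gives an admissible homomorphism $F_m\to P$ whose image maps onto $P/P_1$. It is surjective by the first paragraph, and we take $F=F_m$, $V=V_m$.
\end{proof}

\section{Existence of actions}

\subsection{The classical case and its twists}

We start with the action of a finite group on a polynomial ring, and transport it by a tensor functor. This twisting argument is well known, and we give it in the form which we need.

\begin{lem}\label{twist}
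Let $H$ be a semisimple Hopf algebra and $L$ a finite group. There is a dominant tensor functor $\Phi:\Rep L\to\Rep H$ if and only if $H$ is a Hopf subalgebra of a Drinfeld twist $(\C L)^J$. In this case $H$ acts faithfully on a Koszul quantum polynomial ring which is a finite module over its centre.
\end{lem}

\begin{proof}
Restriction to a Hopf subalgebra is a dominant tensor functor. Conversely, let $\Phi$ be given. Its composite with the forgetful functor is a fibre functor on $\Rep L$. By Tannaka reconstruction (\cite{EGNO}, Chapter 5), this fibre functor corresponds to a twist $J$, and $\Phi$ is restriction along a Hopf algebra map $H\to(\C L)^J$. In particular $\Phi$ preserves dimensions. Let $W$ be the regular representation of $L$. By dominance $\Phi(W)$ contains every simple $H$-module, so it is faithful and the above map is injective.

Let $S=\bigoplus_mS^mW$ be the symmetric algebra and $A=\bigoplus_m\Phi(S^mW)$. Then $A$ is a graded $H$-module algebra, $A_1$ is a faithful module, and the Hilbert series of $A$ is $(1-t)^{-n}$ with $n=|L|$. The differentials of the Koszul resolution $S\otimes\Lambda^\bullet W$ are both $L$-linear and $S$-linear. So $\Phi$ carries it to a linear free resolution of the trivial $A$-module, of length $n$. Hence $A$ is Koszul of global dimension $n$.

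The invariant ring $S^L$ is a direct sum of copies of the unit object. Since $\Phi$ respects the unit constraints, $\Phi(S^L)$ is a central subalgebra of $A$ isomorphic to $S^L$. By Noether's finiteness theorem, $S^L$ is finitely generated and the multiplication map $S^L\otimes\bigoplus_{m\leq N}S^mW\to S$ is onto for some $N$. Applying $\Phi$, we see that $A$ is a finite module over $\Phi(S^L)$. Thus $A$ is noetherian and satisfies a polynomial identity, and Proposition \ref{PI} applies.
\end{proof}

\subsection{Dominant functors onto group-theoretical categories}

For trivial $K$, the next lemma is a categorical form of the construction in \cite{EG2}.

\begin{lem}\label{fromgroup}
Let a finite $p$-group $\Gamma$ act transitively by affine maps on an $\Fp$-vector space $V$, and let $K$ be the stabilizer of $0$. Then there is a dominant tensor functor $\Rep L\to\cC(\Gamma,K)$ for some finite $p$-group $L$.
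\end{lem}

\begin{proof}
Denote the linear part of $\gamma$ by $\lambda_\gamma$. Let $L=\widehat V\rtimes\Gamma$, where $\Gamma$ acts on the character group $\widehat V$ through $\lambda$. A representation of $L$ is the same as a graded space $W=\bigoplus_{v\in V}W_v$ with an action of $\Gamma$ satisfying $\gamma W_v=W_{\lambda_\gamma v}$. We identify $\Gamma/K$ with $V$ and define a bundle on $V\times V$ by
$$\Phi(W)_{x,y}=W_{y-x}.$$
It is $\Gamma$-equivariant because $\gamma\cdot y-\gamma\cdot x=\lambda_\gamma(y-x)$. The identifications
$$\bigoplus_yW_{y-x}\otimes W'_{z-y}=(W\otimes W')_{z-x}$$
are equivariant and associative, so $\Phi$ is a tensor functor. Given an equivariant bundle $\mathcal E$, the spaces $W_v=\bigoplus_{y-x=v}\mathcal E_{x,y}$ form a representation of $L$. The inclusions $\mathcal E_{x,y}\subseteq W_{y-x}$ embed $\mathcal E$ in $\Phi(W)$, which proves dominance.
\end{proof}

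It remains to remove the cocycles.

\begin{lem}\label{kill}
Let $E$ be a finite $p$-group, $K$ a subgroup, and $\omega$ a class in $H^3(E,\C^\times)$ which is trivial on $K$. Then there are a finite $p$-group $P\rtimes K$ and a surjective homomorphism $\theta:P\rtimes K\to E$, equal to the identity on $K$, such that $\theta^*\omega$ is trivial.
\end{lem}

\begin{proof}
For finite $p$-groups we may replace $\C^\times$ by the discrete group $M$ of roots of unity of $p$-power order, because $\C^\times/M$ is uniquely $p$-divisible. Let $\mathcal F$ be the free pro-$p$ group on the set $E$, and $\mathcal G$ the free pro-$p$ product of $K$ and $\mathcal F$. Let $\theta:\mathcal G\to E$ be the natural surjection and $\rho:\mathcal G\to K$ the retraction which is trivial on $\mathcal F$. Restriction gives an isomorphism
$$H^3(\mathcal G,M)\cong H^3(K,M)\oplus H^3(\mathcal F,M)$$
(\cite{NSW}, Chapter IV, Section 1). The last summand vanishes, as $\mathcal F$ has cohomological dimension one. So the inflation of $\omega$ to $\mathcal G$ is trivial. The cohomology of $\mathcal G$ is the direct limit of that of its finite quotients. Hence $\omega$ already becomes trivial on $\mathcal G/N$ for some open normal subgroup $N\subseteq\ker\theta\cap\ker\rho$. We have $\mathcal G/N=P\rtimes K$ with $P=(\ker\rho)/N$.
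\end{proof}

\begin{lem}\label{push}
Let $\cC(E,\omega,K,\psi)$ be a group-theoretical category. Let $\Gamma=F\rtimes K$ be a finite group and $\theta:\Gamma\to E$ a surjective homomorphism, equal to the identity on $K$, such that $\theta^*\omega$ is a coboundary. Then there is a dominant tensor functor $\cC(\Gamma,K)\to\cC(E,\omega,K,\psi)$.
\end{lem}

\begin{proof}
A trivialization of $\theta^*\omega$ makes the change of grading $\theta_*:\Vect_\Gamma\to\Vect_E^\omega$ into a tensor functor. It carries the algebra $\C K$ to $\C^{\psi'}K$, where $\psi'$ is the restriction of this trivialization to $K$. Now $\psi/\psi'$ is a $2$-cocycle on $K$, and it extends to $\Gamma$ through the projection $\Gamma\to K$. Multiplying the trivialization by this extension, we may assume that $\theta_*(\C K)=B:=\C^\psi K$. Then $\theta_*$ induces a tensor functor between the two categories of bimodules.

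As $B$ is separable, any $B$-bimodule $X$ is a direct summand of the free bimodule $B\otimes X\otimes B$. As $\theta$ is onto, $X\cong\theta_*(X')$ in $\Vect_E^\omega$ for some $X'$. So this free bimodule is the image of $\C K\otimes X'\otimes\C K$.
\end{proof}

\begin{prop}\label{cover}
Let $\cC$ be an integral fusion category whose dimension is a power of $p$. Then there is a dominant tensor functor $\Rep L\to\cC$ for some finite $p$-group $L$.
\end{prop}

\begin{proof}
By Proposition \ref{sylow}(i), $\cC\cong\cC(E,\omega,K,\psi)$, where $E$ is a $p$-group. Take $P\rtimes K\to E$ as in Lemma \ref{kill}, and then $F$ and $V$ as in Theorem \ref{affine}. The composite $\Gamma=F\rtimes K\to P\rtimes K\to E$ satisfies the hypotheses of Lemma \ref{push}. Moreover, $\Gamma$ acts transitively on $V$ and the stabilizer of $0$ is $K$. Lemmas \ref{fromgroup} and \ref{push} give dominant tensor functors $\Rep L\to\cC(\Gamma,K)\to\cC$.
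\end{proof}

\begin{thm}\label{existence}
Let $H$ be a semisimple Hopf algebra of prime power dimension or, more generally, one for which $\Rep H$ is a Deligne product of fusion categories of prime power dimension. Then $H$ is a Hopf subalgebra of a Drinfeld twist of the group algebra of a finite nilpotent group. It acts faithfully on a Koszul quantum polynomial ring which is a finite module over its centre.
\end{thm}

\begin{proof}
The factors $\cC_i$ are subcategories of $\Rep H$, hence integral. The Deligne product of the functors $\Rep L_i\to\cC_i$ of Proposition \ref{cover} is a dominant tensor functor $\Rep(\prod_iL_i)\to\Rep H$. Now apply Lemma \ref{twist}.
\end{proof}

\section{An obstruction from the Hilbert series}

In this section $H$ is any finite dimensional Hopf algebra, acting on a regular algebra $A$. By a {\bf character} we mean a unital ring homomorphism $\varphi:K_0(H)\to\C$. One example is $\dim$. Characters take values in $\mathcal O$, since $K_0(H)$ is a finitely generated abelian group. For a module $X$, the number $\varphi(X)^m=\varphi(X^{\otimes m})$ is bounded in modulus by a constant times $(\dim X)^m$. Hence
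\begin{equation}\label{bound}
|\varphi(X)|\leq\dim X.
\end{equation}
The following lemma is the analogue of a familiar property of the trace series of a graded automorphism (\cite{JZ}, \cite{KKZ}).

\begin{lem}\label{roots}
There is a polynomial $P(t)$ with coefficients in $K_0(H)$ such that, for every character $\varphi$,
$$\sum_m\varphi(A_m)t^m=\frac1{P_\varphi(t)},\qquad\text{where }P_\varphi=\varphi(P).$$
Moreover, $P_\varphi(t)$ is a product of factors $1-\zeta t$ with $\zeta$ a root of unity.
\end{lem}

\begin{proof}
Put $h=\sum_m[A_m]t^m$ and $A_+=\bigoplus_{m>0}A_m$. The reduced bar complex, with terms $A_+^{\otimes i}$, is a complex of graded $H$-modules. It is finite dimensional in each degree and computes $\operatorname{Tor}^A(\C,\C)$. Its Euler characteristic is $\sum_i(-1)^i(h-1)^i=h^{-1}$. Since the homology is finite dimensional, $P=h^{-1}$ is a polynomial with constant term $1$.

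Write $P_\varphi=\prod(1-\zeta t)$ with $\zeta\neq0$. The coefficients of $P_\varphi$ lie in $\mathcal O$, so each $\zeta$ is an algebraic integer. By (\ref{bound}) and polynomial growth, the series $1/P_\varphi$ converges for $|t|<1$, so $|\zeta|\leq1$. The same holds for all Galois conjugates of $\zeta$, because a Galois conjugate of $\varphi$ is again a character. By Kronecker's theorem, $\zeta$ is a root of unity.
\end{proof}

\begin{dfn}
We say that $A$ has {\bf prime power poles} if every pole of its Hilbert series is a root of unity whose multiplicative order is a prime power (the prime may depend on the pole).
\end{dfn}

Quantum polynomial rings have this property, their only pole being $1$.

\begin{thm}\label{obstruction}
Suppose that $H$ acts inner faithfully on a regular algebra with prime power poles. Let $\mathfrak p$ and $\mathfrak q$ be maximal ideals of $\mathcal O$ containing distinct primes $p$ and $q$. If a character $\varphi$ is congruent to $\dim$ both modulo $\mathfrak p$ and modulo $\mathfrak q$, then $\varphi=\dim$.
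\end{thm}

\begin{proof}
For a set $S$ of roots of unity, let $m(S)$ and $m'(S)$ be the numbers of factors $1-\zeta t$ with $\zeta\in S$ in $P_{\dim}$ and $P_\varphi$ respectively. Let $U_p$ and $U_q$ be the groups of roots of unity of $p$-power and $q$-power order.

The polynomials $P_{\dim}$ and $P_\varphi$ agree modulo $\mathfrak p$. Two roots of unity are congruent modulo $\mathfrak p$ exactly when their quotient lies in $U_p$. By unique factorization over the field $\mathcal O/\mathfrak p$, and by the same argument for $\mathfrak q$, we obtain
\begin{equation}\label{cosets}
m(\zeta U_p)=m'(\zeta U_p),\qquad m(\zeta U_q)=m'(\zeta U_q)
\end{equation}
for every root of unity $\zeta$.

Let $T=U_pU_q\setminus(U_p\cup U_q)$. We have
$$m(\{1\})-m(T)=m(U_p)+m(U_q)-m(U_pU_q),$$
and likewise for $m'$. By (\ref{cosets}) the two right hand sides are equal, and by hypothesis $m(T)=0$. Hence $m'(\{1\})=m(\{1\})+m'(T)$. On the other hand, (\ref{bound}) gives $|1/P_\varphi(t)|\leq1/P_{\dim}(t)$ for $0<t<1$, and letting $t$ tend to $1$ we get $m'(\{1\})\leq m(\{1\})$. Therefore
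$$m'(T)=0,\qquad m'(\{1\})=m(\{1\}).$$

Next, suppose that $m'(\{\zeta\})>0$ and that the order of $\zeta$ is divisible by a prime $\ell\neq p,q$. By (\ref{cosets}), each of $\zeta U_p$ and $\zeta U_q$ contains an element of prime power order, and this prime must be $\ell$. So $\zeta$ itself has $\ell$-power order. Together with $m'(T)=0$, this shows that $m'$, like $m$, is supported on roots of unity of prime power order.

If $\zeta\neq1$ has prime power order, then it is the only element of prime power order in at least one of the cosets $\zeta U_p$ and $\zeta U_q$. So (\ref{cosets}) gives $m'(\{\zeta\})=m(\{\zeta\})$. We have thus proved that $P_\varphi=P_{\dim}$, that is, $\varphi(A_i)=\dim A_i$ for all $i$.

It follows that $\varphi$ and $\dim$ agree on all tensor products of the $A_i$. By (\ref{bound}), they then agree on every composition factor of such a product. By inner faithfulness, these exhaust the simple $H$-modules.
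\end{proof}

\section{The factorizable case}

Let $H$ be a factorizable, weakly group-theoretical semisimple Hopf algebra. Take $G$ and $\cB$ as in Proposition \ref{core}, with $\cD=\Rep H$. We denote by $\Lambda$ the abelian group of isomorphism classes of simple objects of $\cB_e$, and by $\Lambda_q$ its Sylow $q$-subgroup. The group $G$ acts on $\Lambda$.

For an $H$-module $X$, let $X_g$ be the component in $\cB_g$ of its image in $\cB$. The map
$$X\mapsto\sum_g\FP(X_g)\,g$$
is a ring homomorphism from $K_0(H)$ to $\Z G$. Its values are central, since $h(X_g)\cong X_{hgh^{-1}}$. Composing with $\omega_\chi$, we obtain for each irreducible character $\chi$ of $G$ a character
\begin{equation}\label{phichi}
\varphi_\chi(X)=\sum_g\FP(X_g)\frac{\chi(g)}{\chi(1)}
\end{equation}
of $K_0(H)$, with $\varphi_1=\dim$. If $\chi\neq1$, then $\varphi_\chi\neq\dim$. Indeed, there is $g$ with $\operatorname{Re}\chi(g)<\chi(1)$, and by Proposition \ref{core}(i) there is $X$ with $X_g\neq0$. For this $X$ we have $\operatorname{Re}\varphi_\chi(X)<\dim X$.

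In the next three lemmas we assume that $H$ acts inner faithfully on a regular algebra with prime power poles.

\begin{lem}\label{step1}
The group $G$ is nilpotent.
\end{lem}

\begin{proof}
If $\chi$ lies in the principal blocks for two distinct primes, then $\varphi_\chi$ satisfies the congruences of Theorem \ref{obstruction}. So $\varphi_\chi=\dim$ and $\chi=1$. Now apply Proposition \ref{blocks}.
\end{proof}

\begin{lem}\label{step2}
For $p\neq q$, the Sylow subgroup $G_p$ of $G$ acts trivially on $\Lambda_q$.
\end{lem}

\begin{proof}
Suppose not. The image of $G_p$ in $\operatorname{Aut}(\Lambda_q)$ is then a nontrivial $p$-group, so it has a nontrivial linear character $\chi$. We view $\chi$ as a character of $G$ through the projection $G\to G_p$, which exists by Lemma \ref{step1}. The values of $\chi$ are roots of unity of $p$-power order. So (\ref{phichi}) shows that $\varphi_\chi\equiv\dim$ modulo any maximal ideal containing $p$.

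Let $\chi(g)\neq1$. The $p$-part of $g$, and hence $g$ itself, acts nontrivially on $\Lambda_q$. Choose $a$ in $\Lambda_q$ with $g(a)\neq a$. For a simple object $Y$ of $\cB_g$, the crossed braiding gives
$$a\otimes Y\cong Y\otimes a\cong g(a)\otimes Y.$$
Thus the subgroup $\Lambda^Y=\{b\in\Lambda:b\otimes Y\cong Y\}$ contains the nontrivial $q$-element $a^{-1}g(a)$. The object $Y\otimes Y^*$ lies in $\cB_e$, so it is the direct sum of the elements of $\Lambda^Y$, each occurring once. Hence $\FP(Y)^2=|\Lambda^Y|$, and $q$ divides the integer $\FP(Y)$.

Therefore $q$ divides $\FP(X_g)$ whenever $\chi(g)\neq1$, and (\ref{phichi}) gives $\varphi_\chi\equiv\dim$ modulo $q$. As $\varphi_\chi\neq\dim$, this contradicts Theorem \ref{obstruction}.
\end{proof}

\begin{lem}\label{step3}
The category $\Rep H$ is nilpotent.
\end{lem}

\begin{proof}
Suppose that a $G$-stable fusion subcategory $\cB'$ of $\cB$ has a group grading all of whose components are $G$-stable, with neutral component $\cB''$. Then $(\cB')^G$ is graded by the same group, with neutral component $(\cB'')^G$. We use this observation twice.

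Let $G=G^{(1)}\supseteq G^{(2)}\supseteq\cdots$ be the lower central series, which ends in $1$ by Lemma \ref{step1}. The category $\bigoplus_{g\in G^{(i)}}\cB_g$ is graded by $G^{(i)}/G^{(i+1)}$, and the components are $G$-stable. In this way we descend from $\Rep H=\cB^G$ to $(\cB_e)^G$.

By Lemma \ref{step2}, $G$ acts on each $\Lambda_q$ through a $q$-group. So $\Lambda$ has a filtration by $G$-stable subgroups such that $G$ acts trivially on the successive quotients. Using the corresponding subcategories of $\cB_e$, we descend from $(\cB_e)^G$ to $\Vect^G=\Rep G$. The last category is nilpotent by Lemma \ref{step1}.
\end{proof}

We can now state and prove the classification.

\begin{thm}\label{main}
Let $H$ be a factorizable, weakly group-theoretical semisimple Hopf algebra. The following are equivalent:

(a) $\Rep H$ is nilpotent.

(b) $H$ is a Hopf subalgebra of a Drinfeld twist of the group algebra of a finite group.

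(c) $H$ acts faithfully on a quantum polynomial ring.

(d) $H$ acts inner faithfully on a quantum polynomial ring.

(e) $H$ acts inner faithfully on a regular algebra with prime power poles.
\end{thm}

\begin{proof}
Proposition \ref{sylow}(ii) and Theorem \ref{existence} show that (a) implies (b). By Lemma \ref{twist}, (b) implies (c). It is clear that (c) implies (d) and that (d) implies (e). Finally, (e) implies (a) by Lemma \ref{step3}.
\end{proof}

\begin{cor}\label{double}
For a finite group $G$, the double $D(G)$ acts inner faithfully on a quantum polynomial ring if and only if $G$ is nilpotent. The same criterion holds for each of the properties (b), (c) and (e).
\end{cor}

\begin{proof}
The Hopf algebra $D(G)$ is semisimple, factorizable and group-theoretical. If $\Rep D(G)$ is nilpotent, so is its subcategory $\Rep G$, and hence so is $G$. If $G$ is nilpotent, then $D(G)$ is the tensor product of the doubles of the Sylow subgroups, and Theorem \ref{existence} applies.
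\end{proof}

\begin{rem}
By \cite{EG1}, the twists of finite group algebras are precisely the semisimple Hopf algebras admitting a triangular structure. So $D(G)$ embeds in a semisimple triangular Hopf algebra if and only if $G$ is nilpotent. For $G\neq1$, such an embedding cannot preserve the $R$-matrices.
\end{rem}

\section{Examples and computations}

\subsection{Dicyclic and dihedral groups}

The dicyclic group of order $4n$ and the dihedral group of order $2n$ are nilpotent exactly when $n$ is a power of $2$. By Corollary \ref{double}, their doubles act inner faithfully on quantum polynomial rings exactly for these $n$. Of the two unsuccessful attempts reported in \cite{KMO}, the one for the dihedral group of order $8$ can therefore be completed, while no quantum polynomial ring will do for the dicyclic group of order $12$.

For $S_3$ the obstruction can be seen directly. A $D(S_3)$-module $X$ is graded by $S_3$, and its components at the three transpositions have a common dimension $d$. The character
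$$\varphi(X)=\sum_g\operatorname{sgn}(g)\dim X_g=\dim X-6d$$
differs from $\dim$, but is congruent to it modulo $2$ and modulo $3$. So Theorem \ref{obstruction} excludes quantum polynomial rings with any number of generators.

\subsection{A Hopf algebra of dimension $18$}

Let $E=(\Z_3\times\Z_3)\rtimes\Z_2$, where $\Z_2$ interchanges the factors, and let $K$ be the first copy of $\Z_3$. The diagonal and $\Z_2$ generate a subgroup of order $6$, which forms an exact factorization of $E$ with $K$. The associated bicrossed product is a semisimple Hopf algebra $H$ of dimension $18$ with $\Rep H\cong\cC(E,K)$ (\cite{Na1}).

The homomorphism $E\to\Z_2$ grades this category. The even part has nine simple objects, all invertible. The odd elements of $E$ form a single double coset of $K$, of size $9$, so the odd part has one simple object, of dimension $3$. The character which equals $\dim$ on the even part and $-\dim$ on the odd part is congruent to $\dim$ modulo $6$. By Theorem \ref{obstruction}, $H$ acts inner faithfully on no quantum polynomial ring, although $\Rep H$ is nilpotent. On the other hand, the group algebra of a non-nilpotent group acts inner faithfully on a polynomial ring. So neither of the implications between (a) and (d) in Theorem \ref{main} survives if factorizability is dropped.

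\begin{rem}\label{scope}
A regular algebra with Hilbert series $\prod_i(1-t^{d_i})^{-1}$ has prime power poles if all the $d_i$ are prime powers, in particular if they are all at most $5$. So does a Koszul regular algebra whose global and Gelfand--Kirillov dimensions have a common value $n$, since then $P_{\dim}$ has degree $n$ and vanishes to order $n$ at $1$. We do not know whether the double of a non-nilpotent group can act inner faithfully on a regular algebra without prime power poles. The congruences used above cannot decide this by themselves: the polynomials $(1-t)^2(1-t+t^2)$ and $(1+t)^2(1+t+t^2)$ are distinct, but congruent modulo $6$.
\end{rem}

\end{document}
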